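\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\newtheorem{cas}{Case}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Calder\'on commutators of all orders along a parabola]{Calder\'on Commutators of All Orders along a Parabola and Other Homogeneous Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Calder\'on commutator of order $k$ along a parabola is bounded on $L^p$, $1<p<\infty$, with the sharp growth $k^2$, under a hypothesis which we show to be necessary when $k=1$. We also determine exactly which functions may replace the $k$th power. The same questions are settled for monomial curves in every dimension.
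\end{abstract}
\maketitle

\section{Introduction}

The Hilbert transform along a curve,
\begin{equation}\label{H}
H_\gamma f(x)\equiv p.v.\int_\R f(x-\gamma(t))\frac{dt}{t},
\end{equation}
goes back to Fabes \cite{F}, and its $L^p$ theory for homogeneous curves has long been complete \cite{SW}. Equally classical is the theory which leads from Calder\'on's first commutator \cite{C} to the higher commutators and the Cauchy integral \cite{CMM}, and then to kernels containing an arbitrary smooth function of a difference quotient \cite{CDM}. Parabolic versions of the latter theory, for kernels which are functions rather than singular measures, may be found in \cite{LM}, \cite{H1}, \cite{H2} and \cite{BHHLN}.

The two subjects were brought together by Carbery, Hofmann and Wright \cite{CHW}. For $\gamma(t)=(t,t^2)$, they proved that
\begin{equation}\label{TA}
T_Af(x)\equiv p.v.\int_\R[A(x)-A(x-\gamma(t))]f(x-\gamma(t))\frac{dt}{t^2}
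\end{equation}
is bounded on $L^2(\R^2)$, and indicated the extension to $L^p$, provided that
\begin{equation}\label{hyp}
\partial_1A\in L^\infty,\qquad
\mathbb D_2A\equiv\big(\xi_2(\xi_1^2-i\xi_2)^{-1/2}\hat A\big)^\vee\in BMO,
\end{equation}
where $BMO$ is the parabolic space. They left the higher order commutators open, and we know of no later treatment of them. In this paper we bound these commutators, find their exact rate of growth, and characterize both the admissible functions $A$ and the admissible nonlinearities.

Since the answers depend on the symmetry of the curve, we work in the following generality. Let $n\ge2$, $1=\alpha_1<\alpha_2<\dots<\alpha_n$, and $\delta_rx\equiv(r^{\alpha_1}x_1,\dots,r^{\alpha_n}x_n)$. Given non-zero real numbers $c_2,\dots,c_n$, set
\[
\gamma(t)\equiv\delta_t(1,1,\dots,1),\qquad
\gamma(-t)\equiv\delta_t(-1,c_2,\dots,c_n),\qquad t\ge0 .
\]
We call $\gamma$ \emph{odd} if every $c_i=-1$, \emph{even} if every $c_i=1$, and \emph{mixed} otherwise. Thus Fabes' curve $(t,t|t|)$ is odd, the parabola is even, and $(t,t^2,\dots,t^n)$ is mixed for $n\ge3$. The function $\|x\|\equiv\max_i|x_i|^{1/\alpha_i}$ obeys the triangle inequality, and our ``cubes'' are the sets $I_r(x)\equiv\{y:\|y-x\|\le r\}$. We write
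\[
D_tA(x)\equiv\frac{A(x)-A(x-\gamma(t))}{t},\qquad
V_tA(x)\equiv\frac1t\Big(\sum_{i=2}^n|A(x)-A(x-t^{\alpha_i}e_i)|^2\Big)^{1/2},
\]
for $t\ne0$ and $t>0$ respectively, and
\[
L(A)\equiv\sup_{x,t}|D_tA(x)|,\qquad
N(A)^2\equiv\sup_{I=I_r(x_0)}\frac1{|I|}\int_I\int_0^r|V_tA(x)|^2\frac{dt}{t}\,dx .
\]
Let $\cR$ be the class of continuous $A:\R^n\to\mathbb C$ for which
\[
\|A\|_\cR\equiv\max\{L(A),N(A)\}<\infty .
\]
For the parabola, $\cR$ is precisely the class \eqref{hyp}. Indeed, $L(A)<\infty$ is the $Lip_{1,1/2}$ condition (see \eqref{lip}), which follows from \eqref{hyp} by \cite{H1}. In its presence, $\mathbb D_2A\in BMO$ if and only if $N(A)<\infty$, by the parabolic form \cite[Section 2.1]{DDH} of a theorem of Strichartz \cite{Str}.

For a continuous function $F$, define
\[
T_{F,A}^{\epsilon,R}f(x)\equiv\int_{\epsilon<|t|<R}F(D_tA(x))\,f(x-\gamma(t))\frac{dt}{t}.
\]
The truncated commutator of order $k$, denoted by $T^{\epsilon,R}_{A_1,\dots,A_k}$, is obtained on replacing $F(D_tA)$ by $D_tA_1\cdots D_tA_k$. In either case $\|T\|_{(p)}$ stands for $\sup_{\epsilon,R}\|T^{\epsilon,R}\|_{L^p\to L^p}$. Throughout, $1<p<\infty$, and the positive constants $c,C$ depend only on $p$ and $\gamma$. Our results are the following.

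\begin{thm}\label{t1}
Let $\kappa=1$ if $\gamma$ is odd, and $\kappa=2$ otherwise. For $k\ge1$, $A_1,\dots,A_k\in\cR$ and $f\in L^p$,
\[
\Big\|\sup_{\epsilon,R}|T^{\epsilon,R}_{A_1,\dots,A_k}f|\Big\|_p\le Ck^\kappa\prod_{i=1}^k\|A_i\|_\cR\;\|f\|_p ,
\]
and the principal value exists a.e.\ and in $L^p$. Moreover, for every $k$ there is a real $A$ with $\|A\|_\cR=1$ whose commutator of order $k$ satisfies $\|T_{A,\dots,A}\|_{(p)}\ge ck^\kappa$.
\end{thm}

\begin{thm}\label{t2}
Let $A\in L^1_{loc}$. Then $T_A$, defined weakly on test functions, extends to a bounded operator on $L^p$ if and only if $A$ agrees a.e.\ with a member of $\cR$. In that case $\|T_A\|_{L^p\to L^p}\approx\|A\|_\cR$.
\end{thm}

Recall that a continuous function $G$ belongs to the Zygmund class if
\[
[G]_Z\equiv\sup_{\lambda\in\R,\,h>0}h^{-1}|G(\lambda+h)+G(\lambda-h)-2G(\lambda)|<\infty .
\]

\begin{thm}\label{t3}
Let $F:\R\to\mathbb C$ be continuous. In order that $\|T_{F,A}\|_{(p)}<\infty$ for every real $A\in\cR$, it is necessary and sufficient that
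\begin{itemize}
\item[(i)] $F$ be locally Lipschitz, if $\gamma$ is odd;
\item[(ii)] $F'$ be locally Lipschitz, if $\gamma$ is mixed;
\item[(iii)] $F''\in L^2_{loc}$ and $F'$ be locally in the Zygmund class, if $\gamma$ is even.
\end{itemize}
When the condition holds, the maximal truncated operator is bounded on $L^p$, and the principal value exists a.e.
\end{thm}

\begin{rems}
\hspace*{.2in}
\begin{itemize}
\item[(1)] The choice $F(\lambda)=(1+i\lambda)^{-1}$ shows that the Cauchy integral along the parabola,
\[
p.v.\int_\R\frac{f(x-\gamma(t))}{t+i[A(x)-A(x-\gamma(t))]}\,dt,
\]
is bounded on $L^p$ for every real $A$ satisfying \eqref{hyp}, with no smallness assumption. The function $\lambda^2\log|\lambda|$ is admissible for $(t,t^2)$ but not for $(t,t^2,t^3)$. For $1\le s<2$, the function $|\lambda|^s$ is admissible for $(t,t|t|)$ but not for $(t,t^2)$.
\item[(2)] On the line, Christ and Journ\'e \cite{CJ} obtained the growth $k^{1+\epsilon}$, and Hern\'andez, Mateu and Prat \cite{HMP} have recently shown that for a single real $A$ there is no growth at all. By Theorem~\ref{t1}, neither statement survives on the parabola.
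\item[(3)] As in \cite{CHW}, we proceed through a $T1$ criterion for rough operators, modelled on \cite{DJ} and \cite{H3}. We prove the version that we need, borrowing the treatment of $p\neq2$ and of maximal truncations from \cite{DR}. The use of Carleson measures to obtain polynomial growth is in the spirit of \cite{CJ}. The integration by parts by which $T_A1$ is estimated in \cite{CHW} is replaced here by a comparison of $t$ with $-t$.
\end{itemize}
\end{rems}

Sections 2 and 3 contain the upper bounds in Theorems~\ref{t1} and \ref{t3}. Theorem~\ref{t2} is proved in Section 4, and the remaining lower bounds in Sections 5 and 6.

\section{Proof of Theorem~\ref{t1}}

The letter $\theta$ denotes a small positive exponent, which may decrease from line to line. We write $T^*$ for the transpose of $T$, $\cM$ for the maximal operator over cubes, and $\cM_\gamma$ for the maximal operator along $\gamma$. The latter is bounded on $L^q$ for all $q>1$ \cite{SW}. Our estimates are invariant under translations and under $A\mapsto r^{-1}A\circ\delta_r$.

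We begin with three facts about $\cR$. First, the map $(t_1,\dots,t_n)\mapsto\sum\gamma(t_i)$ has non-zero Jacobian (a generalized Vandermonde determinant) when the $t_i$ are positive and distinct. By dilation, every $h\in\R^n$ is therefore of the form $\sum_i(\gamma(t_i)-\gamma(s_i))$ with $|t_i|,|s_i|\le C\|h\|$. Hence
\begin{equation}\label{lip}
L(A)\approx\sup_{x\ne y}\frac{|A(x)-A(y)|}{\|x-y\|}.
\end{equation}
Second, for compactly supported $A$, Plancherel's theorem gives
\begin{equation}\label{planch}
\int\|\xi\|^2|\hat A|^2d\xi\approx\|\partial_1A\|_2^2+\int_0^\infty\|V_tA\|_2^2\frac{dt}{t}.
\end{equation}
Suppose that $\|A\|_\cR=1$, $A(0)=0$ and $\chi\in C_0^\infty$. For $t\le1$, the function $V_t(\chi A)$ is supported in a fixed cube and is $O(V_tA+t^\theta)$. For $t\ge1$, its $L^2$ norm is $O(1/t)$. Thus, whenever $A(0)=0$,
\begin{equation}\label{loc}
\|\chi A\|_\cR^2+\int\|\xi\|^2|\widehat{\chi A}|^2d\xi\le C_\chi\|A\|_\cR^2 .
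\end{equation}
Third, let $\tilde A(x)\equiv-A(-x)$. Then $\|\tilde A\|_\cR\approx\|A\|_\cR$ and $D_t\tilde A(-x)=D_tA(x+\gamma(t))$. Consequently the reflection $x\mapsto-x$ conjugates $(T^{\epsilon,R}_{F,A})^*$ to $T^{\epsilon,R}_{F,\tilde A}$.

We shall treat all of our operators at once. Let $A=(A_1,\dots,A_k)$ have real components, and put $\Sigma\equiv\sum_i\|A_i\|_\cR$. Give $\R^k$ the $\ell^1$ norm, and let $\Omega\subset\R^k$ be a closed convex set containing all the values $D_tA(x)$. Suppose that on $\Omega$ the function $F$ is bounded by $B_0$ and is Lipschitz with constant $B_1$. We consider three situations.

\begin{cas}
$\gamma$ is odd. We set $B\equiv B_0+B_1\Sigma$.
\end{cas}
\begin{cas}
$\gamma$ is arbitrary, $F$ is $C^1$, and on $\Omega$ each $\partial_iF$ is bounded by $B_1$ and is Lipschitz with constant $B_2$. We set $B\equiv B_0+B_1\Sigma+B_2\Sigma^2$.
\end{cas}
\begin{cas}
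$\gamma$ is even, $k=1$, $\Omega=\R$, and
\[
B\equiv B_0+B_1\Sigma+\|F''\|_2\Sigma^{3/2}+[F']_Z\Sigma^2<\infty .
\]
\end{cas}

In each case we shall prove that principal values exist a.e., and that
\begin{equation}\label{main}
\Big\|\sup_{\epsilon,R}|T^{\epsilon,R}_{F,A}f|\Big\|_p\le CB\|f\|_p,
\end{equation}
with $C$ independent of $k$. To deduce the upper bound in Theorem~\ref{t1}, normalize $\|A_i\|_\cR=1$, and take $F=z_1\cdots z_k$ on the closed unit polydisc in $\mathbb C^k=\R^{2k}$. Then $B_0=B_1=B_2=1$ and $\Sigma\le2k$. To deduce the sufficiency in Theorem~\ref{t3}, multiply $F$ by a smooth cut-off equal to $1$ on $[-L(A),L(A)]$.

Write $K(x,t)\equiv F(D_tA(x))$. By \eqref{lip}, for $|t-t'|\le|t|/2$,
\begin{equation}\label{holder}
|K|\le B,\qquad |K(x,t)-K(x',t')|\le CB\Big(\frac{\|x-x'\|+|t-t'|}{|t|}\Big)^\theta .
\end{equation}
The heart of the matter is the testing estimate
\begin{equation}\label{test}
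\int_I|T^{\epsilon,R}_{F,A}1|\le CB|I|,\qquad I=I_r(x_0),\quad 0<\epsilon<R\le r,
\end{equation}
which we prove in the next section. Applied to $\tilde A$, it gives the same estimate for the transpose. In the rest of this section we derive \eqref{main} from \eqref{holder} and \eqref{test}. We take $B=1$, and fix a truncation $T\equiv T^{\epsilon,R}_{F,A}$.

Let $\varphi\in C_0^\infty$ be even with integral $1$, and let a subscript $s$ denote $L^1$-normalized dilation by $\delta_s$. Let $P_s$ be convolution with $(\varphi*\varphi)_s$. The kernel of $-s\partial_sP_s$ is $2\sum_i\alpha_i(\partial_i\varphi)_s*(x_i\varphi)_s$. Suppressing the finite sum, we write
\[
-s\partial_sP_s=\tilde Q_sQ_s ,
\]
where both factors have smooth, compactly supported kernels of mean zero.

Let $T'$ be the part of $T$ in which $r<|t|\le2r$. We claim that, for $s\le 2r$,
\begin{equation}\label{smooth}
\|T'Q_s\|_{L^2\to L^2}+\|Q_sT'\|_{L^2\to L^2}+\|Q_sT'1\|_\infty\le C(s/r)^\theta,
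\end{equation}
and likewise for $\tilde Q_s$. The last term is handled by \eqref{holder}. For the first, take $r=1$, cut the range of $t$ into $O(m)$ intervals of length at most $1/m$, and on each of them freeze the variable $t$ in $K$. The error has norm $O(m^{-\theta})$. Each frozen piece is a bounded function times convolution with a measure on an arc. Since $\gamma',\dots,\gamma^{(n)}$ are linearly independent, van der Corput's lemma \cite[Chapter VIII]{St} bounds the Fourier transforms of these measures uniformly by $C(1+\|\xi\|)^{-1/n}$. Therefore $\|T'Q_s\|\le C(m^{-\theta}+ms^{1/n})$, and we choose $m\approx s^{-1/(2n)}$. The second term is treated by transposition.

Now
\[
T=\int_0^\infty\tilde Q_sQ_sTP_s\frac{ds}{s}+\int_0^\infty P_sT\tilde Q_sQ_s\frac{ds}{s},
\]
and by duality it is enough to bound the first integral on every $L^p$. For each $s$, split $T=\sum_{l\ge0}T_{s,l}$, where $|t|\le s$ in $T_{s,0}$, and $2^{l-1}s<|t|\le2^ls$ in $T_{s,l}$ for $l\geq1$. Put $W_{s,l}h\equiv Q_sT_{s,l}h-(Q_sT_{s,l}1)h$, so that
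\[
Q_sTP_sf=(Q_sT1)P_sf+\sum_{l\ge0}W_{s,l}P_sf .
\]
We have $\|T1\|_{BMO}\le C$: on a cube $I_r(x_0)$, use \eqref{test} for $|t|\le r$ and \eqref{holder} for $|t|>r$. The first term thus gives rise to a paraproduct, which is bounded on $L^p$. Writing $\|\cdot\|_{p,2}$ for the norm in $L^p(dx;L^2(ds/s))$, we are left to show that
\begin{equation}\label{W}
\|W_{s,l}P_sf\|_{p,2}\le C2^{-\theta l}\|f\|_p .
\end{equation}

Let $\omega_s(x)$ be the supremum of $\sum_is^{\alpha_i}|\partial_iP_sf|$ over $I_{Cs}(x)$. By the usual almost orthogonality estimate, $\omega_s\le C\int\min(s/u,u/s)\cM(Q_uf)\,du/u$. Littlewood-Paley theory and the Fefferman-Stein inequality then give $\|\omega_s\|_{p,2}\le C\|f\|_p$. If $h\equiv P_sf-P_sf(x)$, then for $y$ within distance $O(s)$ of $x$ we have
\[
|T_{s,0}h(y)|\le C\omega_s(x)\big(|T_{s,0}1(y)|+1\big).
\]
Hence $|W_{s,0}P_sf|\le C\omega_s$ by \eqref{test}, which proves \eqref{W} for $l=0$.

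For $l\ge1$, the operator $W_{s,l}$ annihilates constants and acts within distance $O(2^ls)$, so that
\[
|W_{s,l}P_{4^ls}f|\le C2^{-l}\omega_{4^ls}.
\]
It is also dominated by a positive convolution operator, which in turn is dominated by $C(1+\cM\cM_\gamma)$, and the same is true of its transpose, with $-\gamma$ in place of $\gamma$. The map $(h_s)\mapsto(W_{s,l}h_s)$ is therefore bounded on $L^q(L^\infty)$ and on $L^q(L^1)$, and hence on $L^q(L^2)$, for $1<q<\infty$ and uniformly in $l$. When $q=2$ its norm is $O(2^{-\theta l})$ by \eqref{smooth}, and by interpolation such a bound holds for $q=p$. We apply this to $h_s=(P_s-P_{4^ls})f$, for which $\|h_s\|_{p,2}\le Cl\|f\|_p$. This proves \eqref{W}, so the truncations are uniformly bounded on every $L^p$.

To obtain \eqref{main} it suffices to bound $\sup_s|(T-T_{s,0})f|$ independently of the truncation $T$. At the cost of a term $C\cM_\gamma f$, we may restrict $s$ to powers of $2$. We have
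\[
T-T_{s,0}=P_sT-P_sT_{s,0}+\sum_{l\ge1}(1-P_s)T_{s,l}.
\]
The first term is controlled by $\cM(Tf)$. The second is controlled by $\cM(|f|^q)^{1/q}$, $1<q<p$, because $T_{s,0}$ is bounded on $L^q$ and acts within distance $O(s)$. The operator $f\mapsto\sup_s|(1-P_s)T_{s,l}f|$ is bounded on every $L^q$ uniformly in $l$, so we need only show that its $L^2$ norm is $O(2^{-\theta l})$. Write
\[
f=P_{2^ls}f+\int_0^{2^ls}\tilde Q_uQ_uf\,\frac{du}{u}.
\]
By \eqref{holder}, the first part contributes at most $C2^{-\theta l}\cM f$. By \eqref{smooth},
\[
\|(1-P_s)T_{s,l}\tilde Q_u\|_{L^2\to L^2}\le C\min\Big(2^{-l},\frac{u}{2^ls}\Big)^\theta,
\]
and the second part is handled by replacing the supremum in $s$ by a square sum. This completes the reduction to \eqref{test}.

\section{Proof of Theorem~\ref{t1} (continued): estimate \eqref{test}}

We may suppose that $F$ is real, that $I=I_1(0)$, and that $A(0)=0$. Replacing $A$ by $A/\Sigma$ and $F$ by $F(\Sigma\,\cdot)$, which does not change $B$, we also take $\Sigma=1$. Let $A^0\equiv\chi A$, where $\chi\in C_0^\infty$ equals $1$ on a cube so large that $D_tA^0=D_tA$ on $I$ for $|t|\le1$. For $1\le\tau<2$ put $t_j\equiv2^j\tau$. Then
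\[
T^{\epsilon,R}_{F,A}1=\int_1^2\sum_{j:\,\epsilon<t_j<R}u_j\,\frac{d\tau}{\tau},
\qquad u_j\equiv F(D_{t_j}A)-F(D_{-t_j}A).
\]
We fix $\tau$; all bounds will be uniform in it.

Let $E_j$ have the multiplier $\phi(\delta_{2^j}\xi)$, where $\phi\in C_0^\infty(I_2(0))$ equals $1$ on $I_1(0)$, and let $\Delta_j\equiv E_j-E_{j+1}$. We write $\|h_j\|_{\ell^2L^2}\equiv(\sum_j\|h_j\|_2^2)^{1/2}$. Call a sequence $(h_j)$ \emph{lacunary} if, for some $l$, each $\hat h_j$ is supported where $\frac14\le2^{j+l}\|\xi\|\le4$. For such a sequence,
\[
\Big\|\sup_{a\le b}\Big|\sum_{j=a}^bh_j\Big|\Big\|_2\le C\|h_j\|_{\ell^2L^2}.
\]
(Split $j$ into residue classes. Within each class, the partial sums are differences of operators $E_i$ applied to the full sum.) We shall show that on $I$, for $j<0$,
\begin{equation}\label{dec}
u_j=r_j+\sum_\nu h_j^\nu,\qquad
\sum_j\|r_j\|_{L^1(I)}+\sum_\nu\|h^\nu_j\|_{\ell^2L^2}\le CB,
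\end{equation}
where each of the sequences $(h_j^\nu)_j$ is lacunary.

This implies \eqref{test}. By dominated convergence, it also implies that $\sup_{\epsilon<R\le\eta}|T^{\epsilon,R}_{F,A}1|$ tends to $0$ in $L^1(I)$ as $\eta\to0$, and hence a.e., by monotonicity. It follows that principal values exist a.e.\ for $f\in C_0^\infty$, and then by \eqref{main} for all $f\in L^p$.

Set $z_j\equiv2^j\|\xi\|$, and note that
\begin{equation}\label{sum}
\sum_j\min(1,z_j^{-1})^2\min(1,2^lz_j)^2\le C(1+|l|)\min(1,4^l).
\end{equation}
Define
\[
m_j\equiv\tfrac12(D_{t_j}+D_{-t_j})A^0,\qquad w_j\equiv\tfrac12(D_{t_j}-D_{-t_j})A^0 .
\]
The multiplier of $D_{\pm t_j}$ is $O(\|\xi\|\min(1,z_j^{-1}))$. In $w_j$ the terms linear in $\xi_1$ cancel, and the multiplier is $O(\|\xi\|\min(z_j,z_j^{-1})^\theta)$. By \eqref{loc}, the components of $w_j$ therefore satisfy
\begin{equation}\label{w}
\|\Delta_{j+l}w_{j,i}\|_{\ell^2L^2}\le C2^{-\theta|l|}\|A_i\|_\cR .
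\end{equation}
Next, let $G$ have Lipschitz constant $1$ on $\R^k$, and let $a_j$ be either $m_j$ or $D_{t_j}A^0$. If $\psi$ is the kernel of $\Delta_0$, then
\[
\|\Delta_{j+l}G(a_j)\|_2\le\sum_i\int|\psi(y)|\,\|a_{j,i}(\cdot-\delta_{2^{j+l}}y)-a_{j,i}\|_2\,dy .
\]
The difference on the right introduces a multiplier which is $O((1+|y|)\min(1,2^lz_j))$. By \eqref{sum}, \eqref{loc} and Minkowski's inequality,
\begin{equation}\label{comp}
\|\Delta_{j+l}G(a_j)\|_{\ell^2L^2}\le C(1+|l|)\min(1,2^l).
\end{equation}

\setcounter{cas}{0}
\begin{cas} $\gamma$ is odd.\end{cas}
Extend $F$ to $\R^k$ with the same Lipschitz constant, and let $v_j\equiv F(D_{t_j}A^0)$. Since $D_{-t}A(x)=D_tA(x+\gamma(t))$, we have $u_j=v_j-v_j(\cdot+\gamma(t_j))$ on $I$. On the spectrum of $\Delta_{j+l}$, this difference contributes a factor $O(\min(1,2^{-l}))$. Thus, by \eqref{comp}, the lacunary sequences $h_j^l\equiv\Delta_{j+l}[v_j-v_j(\cdot+\gamma(t_j))]$ have norm at most $CB_1(1+|l|)2^{-|l|}$. This proves \eqref{dec}.

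\begin{cas} $\gamma$ is arbitrary and $\nabla F$ is Lipschitz.\end{cas}
Extend each $\partial_iF$ from $\Omega$ to a function $G_i$ on $\R^k$, with the same bound and Lipschitz constant. On $I$,
\begin{equation}\label{taylor}
u_j=F(m_j+w_j)-F(m_j-w_j)=2\sum_iG_i(m_j)w_{j,i}+O(B|w_j|^2).
\end{equation}
By \eqref{w}, the error may be put into $r_j$. Fix $i$, and let $v_j\equiv G_i(m_j)$. By \eqref{lip} and \eqref{comp},
\begin{equation}\label{v}
\begin{gathered}
\|v_j\|_\infty\le B,\qquad\|\Delta_{j+l}v_j\|_\infty\le CB\min(1,2^{\theta l}),\\
\|\Delta_{j+l}v_j\|_{\ell^2L^2}\le CB(1+|l|).
\end{gathered}
\end{equation}
Since $v_j$ is a constant plus an $L^2$ function, Bony's decomposition \cite{B} expresses $v_jw_{j,i}$ as the sum over $l\in\Z$ of
\[
E_{j+l+3}v_j\,\Delta_{j+l}w_{j,i}+\Delta_{j+l}v_j\,E_{j+l+3}w_{j,i}
+\sum_{|l'-l|\le2}\Delta_{j+l'}v_j\,\Delta_{j+l}w_{j,i}.
\]
By \eqref{w}, $\|E_{j+l+3}w_{j,i}\|_{\ell^2L^2}\le C\min(1,2^{-\theta l})\|A_i\|_\cR$. The first two terms are therefore lacunary sequences of norm at most $CB2^{-\theta|l|}\|A_i\|_\cR$. By the Cauchy-Schwarz inequality, the $L^1$ norms of the third term have sum in $j$ at most $CB(1+|l|)2^{-\theta|l|}\|A_i\|_\cR$. Summing in $l$ and $i$, we obtain \eqref{dec}.

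\begin{cas} $\gamma$ is even, and $G\equiv F'$ is a Zygmund function with $G'\in L^2$.\end{cas}
Formula \eqref{taylor} persists, because
\[
F(m+w)-F(m-w)-2G(m)w=\int_0^w[G(m+h)+G(m-h)-2G(m)]\,dh .
\]
So do the first two bounds in \eqref{v}, since $|G(\lambda)-G(\lambda')|\le\|G'\|_2|\lambda-\lambda'|^{1/2}$. It remains to prove the third. In doing so we may assume that $G$ is smooth, by mollification and Fatou's lemma.

The point is that a Zygmund function almost commutes with averaging. If $G_\beta$ is an even mollification of $G$ at scale $\beta$, then $|G-G_\beta|\le C[G]_Z\beta$ and $|G_\beta''|\le C[G]_Z/\beta$. For a bounded random variable $X$, the choice $\beta^2=\operatorname{Var}X$ gives
\[
|\E\,G(X)-G(\E X)|^2\le C[G]_Z^2\operatorname{Var}X .
\]
Hence, for every probability measure $\mu$ on $\R^n$ and every real $h\in L^2\cap L^\infty$,
\begin{equation}\label{jensen}
\|\mu*G(h)-G(\mu*h)\|_2^2\le C[G]_Z^2\int(1-|\hat\mu|^2)|\hat h|^2d\xi .
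\end{equation}

Because $\gamma$ is even, $\gamma(t)-\gamma(-t)=2te_1$. Thus $m_j=\mu_j*g$, where $g\equiv\partial_1A^0$ and $\mu_j$ is the uniform probability measure on the segment joining $\gamma(-t_j)$ to $\gamma(t_j)$. Let $\Gamma_s$ be the Gaussian with $\hat\Gamma_s(\xi)=\exp(-|\delta_s\xi|^2)$, and put $g_s\equiv\Gamma_s*g$. For $2^{j+l}\le s\le2^{j+l+1}$, we use \eqref{jensen} to compare both $\Gamma_s*G(m_j)$ and $\mu_j*G(g_s)$ with $G(\Gamma_s*\mu_j*g)$. The result is
\[
\|\Gamma_s*G(m_j)-\mu_j*G(g_s)\|_2^2\le C[G]_Z^2\,\varepsilon_{j,l},
\]
where $\varepsilon_{j,l}$ is the integral of $\|\xi\|^2|\widehat{A^0}|^2$ against
\[
\min(1,2^lz_j)^2\min(1,z_j^{-1})^2+\min(1,z_j)^2\min(1,(2^lz_j)^{-1})^2 .
\]
By \eqref{sum}, applied with $l$ and with $-l$, we have $\sum_j\varepsilon_{j,l}\le C(1+|l|)$. On the spectrum of $\Delta_{j+l}$, both $\hat\Gamma_s$ and $|\delta_s\xi|$ are comparable to $1$. Therefore
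\[
\|\Delta_{j+l}G(m_j)\|_2^2\le C[G]_Z^2\,\varepsilon_{j,l}+C\sum_i\|s^{\alpha_i}\partial_i[G(g_s)]\|_2^2 .
\]
After averaging in $s$ and summing in $j$, we need only know that
\begin{equation}\label{loctime}
\int_0^\infty\sum_i\|s^{\alpha_i}\partial_i[G(g_s)]\|_2^2\frac{ds}{s}\le\|G'\|_2^2\,\|g\|_1,
\end{equation}
since $\|g\|_1\le C$. This is a local time estimate, akin to those for the density of the area integral \cite{GS}. To prove it, let $\Phi''=(G')^2$ with $\Phi(0)=\Phi'(0)=0$, so that $0\le\Phi(\lambda)\le\|G'\|_2^2|\lambda|$. Since $s\partial_sg_s=\sum_i2\alpha_is^{2\alpha_i}\partial_i^2g_s$, an integration by parts gives
\[
-s\frac{d}{ds}\int\Phi(g_s)\,dx=\sum_i2\alpha_i\|s^{\alpha_i}\partial_i[G(g_s)]\|_2^2 .
\]
As $0\le\int\Phi(g_s)\le\|G'\|_2^2\|g\|_1$, estimate \eqref{loctime} follows. This establishes \eqref{v}, and the argument of Case 2 yields \eqref{dec}. All of our upper bounds are now proved.

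\section{Proof of Theorem~\ref{t2}}

Let $\cL f(x)\equiv p.v.\int[f(x)-f(x-\gamma(t))]\,dt/t^2$. For $A\in L^1_{loc}$ and $f,g\in C_0^\infty$, the truncations of \eqref{TA} satisfy
\[
\int g\,T_A^{\epsilon,R}f\longrightarrow\int A\,(f\cL^*g-g\cL f)\qquad(\epsilon\to0,\ R\to\infty),
\]
and this defines $T_A$. In view of Theorem~\ref{t1}, we must show that $\|T_A\|_{L^p\to L^p}\le1$ implies $\|A\|_\cR\le C$. Mollifying $A$ replaces $T_A$ by an average of its translates. We may therefore assume that $A$ is smooth, and pass to the limit by means of \eqref{lip} and Fatou's lemma.

We use a familiar device. If $\phi\in C_0^\infty$, then multiplying the distribution kernel of an operator by $\phi(x-y)$ increases its $L^p$ norm by a factor of at most $C\|\hat\phi\|_1$. Indeed, by Fourier inversion the new operator is a superposition of conjugates of the old one by modulations.

For $1\le i\le n$, let $\sigma_i$ be the image under $\gamma$ of a smooth probability density supported in a short interval about $t=i$. By the device just described, the commutator of $A$ with convolution by $\sigma_i$ has norm $O(1)$. By the Leibniz rule, the same holds for $\sigma\equiv\sigma_1*\dots*\sigma_n$. (Chains of $n$ steps along the curve are used by Li and Zeng \cite{LZ} to obtain lower bounds for $[b,H_\gamma]$.) The non-vanishing of the Jacobian noted before \eqref{lip} shows that $\sigma$ is a smooth function, positive on some cube $I_{2c}(z)$. Using the device again, with $\phi=1/\sigma$ on that cube, we obtain an operator of norm $O(1)$ whose kernel is $A(x)-A(y)$ when $x\in I_c(x_0)$ and $y\in I_c(x_0-z)$. Apply it to the characteristic function of the second cube. We find that the mean oscillation of $A$ on $I_c(x_0)$ is $O(1)$. By dilation it is $O(r)$ on every $I_r(x_0)$, and the usual telescoping of averages gives $L(A)\le C$.

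To estimate $N(A)$, it is enough to consider the cube $I_1(0)$, with $A(0)=0$. Passing to $\tilde A$ if necessary, we may assume that $p\ge2$. Let $\chi\in C_0^\infty(I_3(0))$ equal $1$ on $I_2(0)$. The function $\cL(\chi A)=T_A\chi+A\cL\chi$ is $O(1)$ in $L^2(I_4(0))$. Outside $I_4(0)$ it is dominated by $\int_{|t|>c}|\chi A|(x-\gamma(t))\,dt/t^2$. Hence $\|\cL(\chi A)\|_2\le C$. The real part of the multiplier of $\cL$ is
\[
\int_\R[1-\cos(\xi\cdot\gamma(t))]\frac{dt}{t^2}.
\]
This is continuous, positive for $\xi\ne0$, and homogeneous of degree one under $\delta_r$, so it is comparable to $\|\xi\|$. By \eqref{planch}, $\int_{I_1(0)}\int_0^1|V_tA|^2\,\frac{dt}{t}dx\le C$, and the theorem is proved.

\begin{rem}
The same device shows that nothing is lost by stating lower bounds in terms of truncations. Smooth and sharp truncations differ by an operator of norm $O(\sup|F(D_tA)|)$. So, whenever the principal value $T_{F,A}$ exists weakly,
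\[
\|T_{F,A}\|_{(p)}\le C\|T_{F,A}\|_{L^p\to L^p}+C\sup|F(D_tA)| .
\]
\end{rem}

\section{Proof of Theorem~\ref{t1} (concluded): the lower bounds}

In this section $F$ is smooth. The function $A=x_1$ has norm $1$, and all of its commutators equal \eqref{H}. In Theorem~\ref{t1} we may therefore assume that $k$ is large.

Suppose first that $\gamma$ is odd. For the sums $\sum_{j=1}^M2^{-j}\sin(2^{j\alpha_2}x_2)$ we have $L\le C$, while $N^2\ge cM$ by orthogonality over large cubes. Hence there are real functions $W$ with $\|W\|_\cR=1$ and $\eta\equiv L(W)$ arbitrarily small. Write $F(\lambda+\rho u)=F(\lambda)+\rho F'(\lambda)u+F_1(u)$. The supremum and the Lipschitz constant of $F_1$ on $[-\eta,\eta]$ tend to $0$ with $\eta$. By Case 1 of \eqref{main} and Theorem~\ref{t2},
\begin{equation}\label{odd}
\|T_{F,\lambda x_1+\rho W}\|_{(p)}\ge c\rho|F'(\lambda)|-C|F(\lambda)|-o(1)\qquad(\eta\to0).
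\end{equation}
Take $F(u)=u^k$ and $\lambda=\rho=1$. Since $\|x_1+W\|_\cR\le1+\eta$, we obtain the lower bound $ck$.

For the other curves we superpose periodic profiles at widely separated scales. With a view to Section 6, we allow each profile to depend on the slope produced by the preceding ones. Let $\T^n\equiv(\R/2\pi\Z)^n$, with normalized measure, and let $b_\lambda(y)$ be real and smooth on $\R\times\T^n$. Let $J$ be a compact interval, possibly a point, such that $\lambda+\partial_1b_\lambda(y)\in J$ whenever $\lambda\in J$; here $\partial_1=\partial/\partial y_1$. Given $U_0\in J$ and $y^1,y^2,\ldots\in\T^n$, define
\[
U_j\equiv U_{j-1}+\partial_1b_{U_{j-1}}(y^j).
\]
We write $\E_\lambda$ for expectation when $U_0=\lambda$ and the $y^j$ are independent and uniformly distributed. Put
\begin{align*}
s(\lambda,y)&\equiv\int_0^\infty|V_tb_\lambda(y)|^2\frac{dt}{t},\\
e(\lambda,y)&\equiv\int_0^\infty\big[F(\lambda+D_tb_\lambda(y))-F(\lambda+D_{-t}b_\lambda(y))\big]\frac{dt}{t}.
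\end{align*}
In both cases the function integrated against $dt/t$ is $O(\min(t^\theta,t^{-1}))$, so $s$ and $e$ are continuous. Let $S(\lambda)$ and $\cE(\lambda)$ be their respective mean values in $y$.

\begin{claim}\label{c1}
For $\lambda_0\in J$, $M\ge1$ and $\eta>0$, there is a real $A\in\cR$ such that
\begin{align*}
L(A-\lambda_0x_1)&\le|J|+\sup_{\lambda\in J}L(b_\lambda)+\eta,\\
N(A)^2&\le\sup_{J\times\T^n}s+\sup_{\lambda\in J}\E_\lambda\sum_{j=0}^{M-1}S(U_j)+\eta,\\
\|T_{F,A}\|_{(p)}&\ge c\,\Big|\E_{\lambda_0}\sum_{j=0}^{M-1}\cE(U_j)\Big|-\eta .
\end{align*}
\end{claim}

To prove the claim, let $\Lambda$ be large. The error terms below may depend on $b,J,F,M$, and are uniform in $x$. Set $U_0=\lambda_0$ and $y^j=\delta_{\Lambda^j}x$, so that the $U_j$ become functions of $x$, and let
\[
A\equiv\lambda_0x_1+\sum_{j=1}^MA^j,\qquad A^j(x)\equiv\Lambda^{-j}b_{U_{j-1}}(y^j).
\]
In the variable $\delta_{\Lambda^j}x$, the function $\Lambda^jA^j$ has bounded derivatives, and $U_{j-1}$ has gradient $O(1/\Lambda)$. Consequently $D_tA^j$ and $V_tA^j$ are always $O((\Lambda^j|t|)^{-1})$, while for $\Lambda^j|t|\le1$,
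\[
D_tA^j=U_j-U_{j-1}+O\big(\Lambda^{-1}+(\Lambda^j|t|)^\theta\big),\qquad V_tA^j=O\big((\Lambda^jt)^\theta\big).
\]
Also, for $\Lambda^{j-1}|t|\le1$, freezing $U_{j-1}$ changes $D_tA^j$ and $V_tA^j$ by $O(1/\Lambda)$. Thus, in the $j$th window $\Lambda^{-j-1/2}\le|t|\le\Lambda^{-j+1/2}$,
\begin{equation}\label{window}
\begin{split}
D_tA(x)&=U_{j-1}+(D_{\Lambda^jt}\,b_{U_{j-1}})(y^j)+O(\Lambda^{-\theta}),\\
V_tA(x)&=(V_{\Lambda^jt}\,b_{U_{j-1}})(y^j)+O(\Lambda^{-\theta}).
\end{split}
\end{equation}
Outside the $M$ windows, $D_tA$ is within $O(\Lambda^{-\theta})$ of $U_0$ or of $U_M$, and the integral of $|V_tA|^2\,dt/t$ is $o(1)$ as $\Lambda\to\infty$. The first inequality of the claim follows. The windows have logarithmic length $\log\Lambda$, so the errors in \eqref{window} contribute only $o(1)$ to integrals in $dt/t$.

Next, let $H$ be continuous on $(\T^n)^j$, and let $r\ge\Lambda^{-j+1/2}$. The average of $H(y^1,\dots,y^j)$ over $x\in I_r(x_0)$ differs from that of $\int H\,dy^j$ by $o(1)$, uniformly in the cube. Indeed, all but a fraction $o(1)$ of the cube is tiled by period cells of $y^j$, and on each cell $y^1,\dots,y^{j-1}$ vary by $O(1/\Lambda)$.

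Given any cube $I_r(x_0)$, let $i$ be the first index whose window meets $(0,r)$, if there is one. That window contributes at most $\sup s+o(1)$ to the average defining $N(A)^2$. For the later windows we may integrate out $y^M,\dots,y^{i+1}$ in turn, which gives the second inequality. Finally, take $\epsilon=\Lambda^{-M-1/2}$ and $R=\Lambda^{-1/2}$. On $I_1(0)$,
\[
T_{F,A}^{\epsilon,R}\chi_{I_2(0)}=\sum_{j=1}^Me(U_{j-1},y^j)+o(1).
\]
Averaging over $I_1(0)$ gives the third inequality, and the claim is proved.

For the present we take $b_\lambda=hb$, where $b$ is independent of $\lambda$ and of $y_1$. Then $J$ may be any single point $\lambda$. Write $\cE_h$ for the corresponding function $\cE$. For $0<h\le\rho$, Claim~\ref{c1} with $M=\lfloor\rho^2/h^2\rfloor$ yields a real $A$ such that
\begin{equation}\label{stack}
L(A-\lambda x_1)\le Ch,\qquad N(A)\le C\rho,\qquad\|T_{F,A}\|_{(p)}\ge c\,\frac{\rho^2}{h^2}|\cE_h(\lambda)| .
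\end{equation}
The Taylor expansion of $\cE_h(\lambda)$ in $h$ is $\sum_{m\ge1}\beta_mF^{(m)}(\lambda)h^m/m!$, where
\[
\beta_m\equiv\int_{\T^n}\int_0^\infty[(D_tb)^m-(D_{-t}b)^m]\frac{dt}{t}\,dy,\qquad\beta_1=0,\quad|\beta_m|\le C^m .
\]

\begin{claim}\label{c2}
If $\gamma$ is mixed, $b$ may be chosen so that $\beta_2\ne0$. If $\gamma$ is even, it may be chosen so that $\beta_2=0$ and $\beta_3\ne0$.
\end{claim}

For $b=\sqrt2\sin(\xi\cdot y)$, $\xi\in\Z^n$, the number $\beta_2$ equals
\begin{equation}\label{q}
q(\xi)\equiv2\int_0^\infty[\cos(\xi\cdot\gamma(-t))-\cos(\xi\cdot\gamma(t))]\frac{dt}{t^3}.
\end{equation}
Let $\gamma$ be mixed. If some $|c_i|\ne1$, then $q(e_i)$ is a positive multiple of $1-|c_i|^{2/\alpha_i}$, and so is not zero. Otherwise $c_i=-1$ and $c_j=1$ for some $i,j\ge2$, and on the $(\xi_i,\xi_j)$ plane
\[
q(\xi)=4\int_0^\infty\sin(\xi_it^{\alpha_i})\sin(\xi_jt^{\alpha_j})\frac{dt}{t^3}.
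\]
The integral of this against $e^{-\xi_i-\xi_j}$ over the positive quadrant is positive. Hence $q\neq0$ on a non-empty open subset of the plane which is invariant under the dilations $\delta_r$, and such a set contains a lattice point.

If $\gamma$ is even, take $b=\sin y_2+\sin2y_2$. Then $D_{-t}b=-D_tb$, so that $\beta_2=0$. The mean value of $[b(y)-b(y-ue_2)]^3$ is $3(1-\cos u)\sin u$, whence
\[
\beta_3=\frac{3}{\alpha_2}\int_0^\infty\frac{d}{du}\big[(1-\cos u)^2\big]\,u^{-1-3/\alpha_2}\,du .
\]
An integration by parts shows that this is positive, and Claim~\ref{c2} follows.

Fix such a profile $b$, and let $m\in\{2,3\}$ be the first index with $\beta_m\ne0$. Take $F(u)=u^k$ with $k\ge3$, $\lambda=1$ and $h=\rho/k$. For small $\rho$,
\[
|\cE_h(1)|=\Big|\sum_{i=m}^k\binom ki\Big(\frac\rho k\Big)^i\beta_i\Big|\ge c\rho^m-C\rho^{m+1}.
\]
We fix $\rho$ small, independently of $k$. Then \eqref{stack} provides a real $A$ with $\|A\|_\cR\le1+1/k$ and $\|T_{A,\dots,A}\|_{(p)}\ge ck^2$. Since $(1+1/k)^k\le e$, the proof of Theorem~\ref{t1} is complete.

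\section{Proof of Theorem~\ref{t3}}

Only the necessity remains. Suppose that $\|T_{F,A}\|_{(p)}<\infty$ for every real $A\in\cR$. We may take $F$ real. Since
\begin{equation}\label{shift}
T_{F(\cdot+\lambda),A}=T_{F,A+\lambda x_1},
\end{equation}
it is enough to establish the regularity of $F$ near $0$.

We first note that $\|T_{F,A}\|_{(p)}$ is bounded on some ball $\|A\|_\cR\le\rho_0$. If not, there are $A_j$ with $\|A_j\|_\cR\le2^{-j}$, and compactly supported $f_j$, such that $\|T^{\epsilon_j,R_j}_{F,A_j}f_j\|_p>j\|f_j\|_p$. This inequality involves only the increments of $A_j$ within some cube. By \eqref{loc} and dilation, we may make $A_j$ compactly supported, with $\|A_j\|_\cR\le C2^{-j}$. After translating the cubes and supports far apart, we find that $A=\sum A_j$ contradicts the hypothesis.

We may cut $F$ off outside $[-\rho_0,\rho_0]$. By \eqref{shift}, its mollifications at small scales obey the same uniform bound on the ball of radius $\rho_0/2$. After rescaling, we may thus assume that
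\begin{equation}\label{apriori}
F\in C_0^\infty,\qquad|F|\le1,\qquad\|T_{F,A}\|_{(p)}\le1\ \text{ for all real $A$ with }\|A\|_\cR\le1,
\end{equation}
provided that we bound the relevant seminorms of $F$, on a fixed interval about $0$, by constants depending only on $p$ and $\gamma$.

If $\gamma$ is odd, \eqref{odd} with $\rho=\frac12$ gives $|F'|\le C$ on $[-\frac12,\frac12]$, which proves (i). Otherwise, \eqref{stack} with a small fixed $\rho$ gives
\begin{equation}\label{Eh}
|\cE_h(\lambda)|\le Ch^2,\qquad|\lambda|\le\tfrac12,\quad0<h\le c,
\end{equation}
for the profile of Claim~\ref{c2}. If $\gamma$ is mixed, we let $h\to0$ and obtain $|F''|\le C$ on $[-\frac12,\frac12]$, which proves (ii). From now on $\gamma$ is even.

We begin with the Zygmund condition. We have $\cE_h=\nu_h*F$, where $\nu_h\equiv h^{-1}\nu(\cdot/h)$, and $\nu$ is a compactly supported distribution on $\R$ with $\hat\nu(\zeta)=\sum_m\beta_m(i\zeta)^m/m!$. As $\beta_3\ne0$, this function has no zeros in some set $0<|\zeta|\le c$. If $\hat\psi$ is smooth and compactly supported in that set, then $\psi=\nu*\omega$ for a Schwartz function $\omega$. Let $\chi\in C_0^\infty(-\frac14,\frac14)$ equal $1$ near $0$. Then
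\[
\psi_h*F=(\chi\omega_h)*\cE_h+\big[\nu_h*((1-\chi)\omega_h)\big]*F .
\]
The $L^1$ norm of the bracket vanishes faster than any power of $h$. By \eqref{Eh}, therefore, $|\psi_h*F|\le C_\psi h^2$ on $[-\frac14,\frac14]$.

Choose $\psi$ so that $\sum_j\hat\psi(2^j\zeta)=1$ for $\zeta\ne0$, and apply the last estimate to $\psi'$ and $\psi'''$. On $[-\frac14,\frac14]$, the function $\psi_h*F'$ is then $O(h)$, and its second derivative is $O(1/h)$. Summing over dyadic $h\le c$, we see that second differences of $F'$ with step $u$ in this interval are at most
\[
Cu^2+C\sum_h\min(h,u^2/h)\le Cu .
\]
Here the first term accounts for the low frequencies, which are controlled by $|F|\le1$. This is the Zygmund condition.

To estimate $F''$ in $L^2$, we make the slopes $U_j$ perform a random walk. For $v\in\Z$, let $\xi^v\equiv e_1+\sgn(v)\lfloor|v|^{\alpha_2}\rfloor e_2$. These frequencies are distinct, and no two are opposite. By \eqref{q}, a change of scale and dominated convergence,
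\[
\frac{q(\xi^v)}{v}=\frac4v\int_0^\infty\sin t\,\sin(\xi_2^vt^{\alpha_2})\frac{dt}{t^3}\longrightarrow4\int_0^\infty\sin(t^{\alpha_2})\frac{dt}{t^2}>0
\]
as $|v|\to\infty$. Choose a real $\vartheta\in C_0^\infty(-1,1)$ with $\sum_v\vartheta(u-v)^2=1$, and put $\Psi(u)\equiv\sum_v\vartheta(u-v)^2q(\xi^v)$. There are then positive constants $c',C'$ such that
\begin{equation}\label{Psi}
u\Psi(u)\ge c'u^2-C',\qquad u\in\R .
\end{equation}
Define $C_0>0$ by $c'C_0^2=C'+1$. Let $J\equiv[-\ell,\ell]$, with $\ell$ to be chosen, and set
\[
X^2\equiv\ell^{-2}\int_JF''(u)^2(\ell-|u|)\,du .
\]
We must show that $X\le C$, and may assume that $X>0$. With $\phi\equiv C_0F''/X$ and $\zeta(\lambda)\equiv\ell^2-\lambda^2$, define
\[
b_\lambda(y)\equiv h\,\zeta(\lambda)\sum_v\vartheta(\phi(\lambda)-v)\sqrt2\sin(\xi^v\cdot y).
\]
Below, terms written $O(h)$ may depend on $F$ and $\ell$. For small $h$ the walk $U_j$ remains in $J$, because $\zeta$ vanishes at the endpoints. Also $L(b_\lambda)$ and $s(\lambda,y)$ are $O(h)$. By orthogonality and Taylor's formula, for $\lambda\in J$,
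\begin{equation}\label{moments}
\begin{gathered}
\int_{\T^n}(\partial_1b_\lambda)^2dy=h^2\zeta^2,\qquad S\le Ch^2\zeta^2(1+\phi^2),\\
\cE=\tfrac12h^2\zeta^2\big[F''\,\Psi(\phi)+O(h)\big].
\end{gathered}
\end{equation}

The walk is a martingale with values in $J$, so $h^2\sum_j\E_\lambda\zeta(U_j)^2\le\ell^2$. Given a smooth $w$, let $W''=w$ with $W(\pm\ell)=0$. Then $W=O(\zeta)$ on $J$, so that $\E_\lambda W(U_j)\to0$. By Taylor's formula,
\[
\E_\lambda[W(U_{j+1})-W(U_j)]=\tfrac12h^2\,\E_\lambda\big[\zeta(U_j)^2(w(U_j)+O(h))\big].
\]
Summing in $j$, we find that, uniformly for $\lambda\in J$,
\begin{equation}\label{green}
h^2\sum_{j\ge0}\E_\lambda[(\zeta^2w)(U_j)]=-2W(\lambda)+O(h).
\end{equation}
Here $-2W(0)=\int_Jw(u)(\ell-|u|)\,du$. If $w\ge0$, then $|W|\le2|W(0)|$ on $J$, by convexity.

Taking $w=1+\phi^2$ in \eqref{green}, and using \eqref{moments}, we get
\[
\sup_{\lambda\in J}\E_\lambda\sum_{j\ge0}S(U_j)\le C(1+C_0^2)\ell^2+O(h).
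\]
We may therefore fix $\ell$, depending only on $\gamma$, so that Claim~\ref{c1} with $\lambda_0=0$ produces functions with $\|A\|_\cR\le1$, for every $M$ and all small $h$ and $\eta$. By \eqref{apriori}, it follows that $|\E_0\sum_{j\ge0}\cE(U_j)|\le C$. Now take $w=F''\Psi(\phi)$ in \eqref{green}, and let $h\to0$. By \eqref{moments} and \eqref{Psi},
\[
C\ge\frac{X}{C_0}\int_J\phi\,\Psi(\phi)\,(\ell-|u|)\,du\ge\frac{X}{C_0}(c'C_0^2-C')\ell^2=\frac{X\ell^2}{C_0}.
\]
Thus $F''$ is bounded in $L^2(-\ell/2,\ell/2)$, which completes the proof of Theorem~\ref{t3}.

\begin{thebibliography}{BHHLN}

\bibitem[B]{B} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 209--246.

\bibitem[BHHLN]{BHHLN} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna Garcia and K. Nystr\"om, \emph{Parabolic singular integrals with nonhomogeneous kernels}, arXiv:2103.12830.

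\bibitem[C]{C} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem[CHW]{CHW} A. Carbery, S. Hofmann and J. Wright, \emph{The Calder\'on commutator along a parabola}, arXiv:math/9711211.

\bibitem[CJ]{CJ} M. Christ and J.-L. Journ\'e, \emph{Polynomial growth estimates for multilinear singular integral operators}, Acta Math. \textbf{159} (1987), 51--80.

\bibitem[CDM]{CDM} R. Coifman, G. David and Y. Meyer, \emph{La solution des conjectures de Calder\'on}, Adv. Math. \textbf{48} (1983), 144--148.

\bibitem[CMM]{CMM} R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.

\bibitem[DJ]{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on-Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.

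\bibitem[DDH]{DDH} M. Dindo\v s, L. Dyer and S. Hwang, \emph{Parabolic $L^p$ Dirichlet boundary value problem and VMO-type time-varying domains}, arXiv:1805.07270.

\bibitem[DR]{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem[F]{F} E. Fabes, \emph{Singular integrals and partial differential equations of parabolic type}, Studia Math. \textbf{28} (1966), 81--131.

\bibitem[GS]{GS} R. Gundy and M. Silverstein, \emph{The density of the area integral in $\R^{n+1}_+$}, Ann. Inst. Fourier \textbf{35} (1985), 215--229.

\bibitem[HMP]{HMP} J. Hern\'andez, J. Mateu and L. Prat, \emph{Uniform $L^2$-bounds for the $n$-th Calder\'on commutator on Lipschitz graphs}, arXiv:2610.20489.

\bibitem[H1]{H1} S. Hofmann, \emph{A characterization of commutators of parabolic singular integrals}, in Fourier Analysis and Partial Differential Equations, CRC Press, 1995, 195--210.

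\bibitem[H2]{H2} S. Hofmann, \emph{Parabolic singular integrals of Calder\'on-type, rough operators, and caloric layer potentials}, Duke Math. J. \textbf{90} (1997), 209--259.

\bibitem[H3]{H3} S. Hofmann, \emph{On certain nonstandard Calder\'on-Zygmund operators}, Studia Math. \textbf{109} (1994), 105--131.

\bibitem[LM]{LM} J. Lewis and M. Murray, \emph{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. \textbf{114} (1995), no. 545.

\bibitem[LZ]{LZ} K. Li and Y. Zeng, \emph{Curved commutators in higher dimensions}, arXiv:2609.18613.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[SW]{SW} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. \textbf{84} (1978), 1239--1295.

\bibitem[Str]{Str} R. Strichartz, \emph{Bounded mean oscillation and Sobolev spaces}, Indiana Univ. Math. J. \textbf{29} (1980), 539--558.

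\end{thebibliography}

\end{document}
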